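# A short proof of the Goldbring–Hart theorems on Tsirelson pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldbring and Hart proved that QWEP C\*-algebras have the Tsirelson property, and that this property is elementary but not effectively axiomatizable. We give a simpler proof. One application of the Hahn–Banach theorem turns the Tsirelson property into linear inequalities inside the algebra itself. This replaces Kirchberg's tensor product theorem, Pisier's characterization of the lifting property, and all use of ultraproducts. It also gives explicit axioms and answers their question about direct products.

## 1. Statement and background

C\*-algebras are unital. A *POVM* is a finite list of positive elements with sum $1$. A *measurement* in $C$ is a family $A=(A^x_a)_{x\le k,\,a\le n}$ of $k$ POVMs of length $n$.

For $\alpha\in\{\min,\max\}$, let $C_\alpha(C,D)$ be the closure of the set of correlations
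$$p(a,b|x,y)=\phi(A^x_a\otimes B^y_b),$$
where $A$ and $B$ are measurements in $C$ and $D$, and $\phi$ is a state on $C\otimes_\alpha D$. We suppress $(k,n)$. Relations between correlation sets are meant for all $(k,n)$.

The compact convex set $C_{qa}$ is the closure of the correlations given by measurements on Hilbert spaces $\mathcal H,\mathcal K$ and unit vectors in $\mathcal H\otimes\mathcal K$. Compressions of POVMs are POVMs, so finite-dimensional spaces suffice.

The pair $(C,D)$ is a *Tsirelson pair* if $C_{\min}(C,D)=C_{\max}(C,D)$. It is a *strong* Tsirelson pair if both sets equal $C_{qa}$. The algebra $C$ has the *Tsirelson property* (TP) if $(C,D)$ is a Tsirelson pair for every $D$. It has the *strong Tsirelson property* (STP) if, in addition, it is not subhomogeneous. Here *subhomogeneous* means that the dimensions of the irreducible representations have a finite bound.

An algebra $W\subseteq B(\mathcal H)$ has the *WEP* if some unital completely positive map $B(\mathcal H)\to W^{**}$ is the identity on $W$. Quotients of such algebras are called *QWEP*.

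We prove the main results of [GH], namely Corollary 4.4, Theorems 5.1 and 5.2, and Corollary 5.5 there.

**Theorem 1 (Goldbring–Hart).**

**(a)** Every QWEP C\*-algebra has the TP.

**(b)** The algebras with the TP form an elementary class, and so do those with the STP.

**(c)** No effectively axiomatizable theory of pairs of C\*-algebras has only Tsirelson pairs as models and at least one strong Tsirelson pair as a model. Consequently, no effectively axiomatizable theory of C\*-algebras has only TP models and at least one STP model. In particular, neither class in (b) is effectively axiomatizable.

### The previous proof

The results of [GH] are surveyed in [G] and applied in [GS]. I know of no proof other than the original one, which tests $C$ against $C^*(\mathbb F_\infty)$. The following table compares it with the present proof.

| Part | Used in [GH] | Used here |
|---|---|---|
| (a) | Kirchberg's theorem that $W\otimes_{\min}C^*(\mathbb F_\infty)=W\otimes_{\max}C^*(\mathbb F_\infty)$ when $W$ has the WEP | Solve linear inequalities in matrices and take a weak limit |
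| (b) | Pisier's ultraproduct characterization of the lifting property; the lifting property of $C^*(\mathbb F_\infty)$; density of ultraproduct states; relative weak injectivity in ultrapowers; the ultraproduct–ultraroot criterion | Write the same inequalities as axioms |
| (c) | $\mathrm{MIP}^*=\mathrm{RE}$; the completeness theorem; effective definability of POVMs; enumeration of lower bounds for game values | $\mathrm{MIP}^*=\mathrm{RE}$; the completeness theorem |

### What is new

The new step is the intrinsic characterization of the TP in Theorem 5. It gives (a) and (b) using only textbook C\*-algebra theory. It also gives explicit axioms, and closure under direct products, which was asked in [GH, Question 4.6]. For (c) we keep the idea of [GH] and its two external inputs, and reduce the argument to a consistency test. No result of [GH] is assumed.

The duality we use has familiar antecedents. For one POVM it is a form of the duality for optimal quantum detection [H, YKL]. Viewing one party's measurements as decompositions of the other party's state is Schrödinger's steering, which was applied to Tsirelson's problem in [NCPV]. Order interpolation was used to characterize the WEP in [K].

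## 2. Tsirelson pairs in terms of games

A *game* is an array $g=(g^{xy}_{ab})$ of nonnegative rationals. Put
$$g(p)=\sum g^{xy}_{ab}\,p(a,b|x,y),\qquad \omega(g)=\max_{p\in C_{qa}}g(p),\qquad g(A,B)=\sum g^{xy}_{ab}\,A^x_a\otimes B^y_b .$$
For any correlation $p$,
$$p\in C_{qa}\iff g(p)\le\omega(g)\text{ for every game }g. \tag{1}$$
Indeed, a point outside the compact convex set $C_{qa}$ is strictly separated from it by a rational linear functional. All correlations have coordinate sum $k^2$, so we may add a constant to all coefficients to make them nonnegative.

**Lemma 2.** POVMs lift along surjective \*-homomorphisms. If $\pi:C\to B(\mathcal H)$ is irreducible, every POVM on $\mathcal H$ is a strong limit of images of POVMs in $C$.

*Proof.* A contraction $c\in M_n(C)$ defines a POVM by
$$A_a=c_{a1}^*c_{a1}\quad(a<n),\qquad A_n=1-\sum_{a<n}A_a.$$
Every POVM arises this way: take first column $(A_a^{1/2})_a$ and all other columns zero. Contractions lift to contractions, which gives the first claim. The second follows because the unit ball of $M_n(\pi(C))$ is strong\*-dense in that of $M_n(B(\mathcal H))$, by Kaplansky's density theorem. ∎

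The next lemma is essentially [GH, Proposition 3.6].

**Lemma 3.** We have $C_{\min}(C,D)\subseteq C_{qa}$, with equality if neither algebra is subhomogeneous. Moreover, $(C,D)$ is a Tsirelson pair if and only if
$$\|g(A,B)\|_{\max}\le\omega(g) \tag{2}$$
for all games $g$ and all measurements $A$ in $C$ and $B$ in $D$.

*Proof.* Represent $C$ and $D$ faithfully. The norm of the positive operator $g(A,B)$ on the tensor product is the supremum of its values in vector states. Thus $\|g(A,B)\|_{\min}\le\omega(g)$, and (1) gives the inclusion.

Suppose neither algebra is subhomogeneous, and take a correlation realized on finite-dimensional spaces. Embed these in the spaces of irreducible representations of $C$ and $D$. Extend each POVM by adding the complementary projection to its last element. Keeping the vector fixed and approximating the POVMs by Lemma 2 shows that the correlation lies in $C_{\min}(C,D)$.

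By (1), condition (2) says that $C_{\max}(C,D)\subseteq C_{qa}$. This holds for Tsirelson pairs by the first paragraph. Conversely, assume it holds. If neither algebra is subhomogeneous, then
$$C_{qa}=C_{\min}(C,D)\subseteq C_{\max}(C,D)\subseteq C_{qa}.$$
Otherwise one algebra is subhomogeneous, hence nuclear [BO, §2.7], and the two tensor products coincide. ∎

## 3. Eliminating the second algebra

For a game $g$ and an array $A=(A^x_a)$ of positive elements of $C$, put
$$G^y_b=\sum_{x,a}g^{xy}_{ab}A^x_a,\qquad
v_g(A)=\inf\Big\{\Big\|\sum_y Z_y\Big\| :\ Z_y\in C,\ Z_y\ge G^y_b\text{ for all }y,b\Big\}.$$

**Lemma 4.** $v_g(A)$ is the maximum of $\|g(A,B)\|_{\max}$ over all C\*-algebras $D$ and all measurements $B$ in $D$.

*Proof.* If $Z_y\ge G^y_b$ for all $y,b$, then
$$0\le g(A,B)=\sum_{y,b}G^y_b\otimes B^y_b\le\sum_{y,b}Z_y\otimes B^y_b=\sum_yZ_y\otimes1. \tag{3}$$
Hence $\|g(A,B)\|_{\max}\le v_g(A)$.

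To attain equality, define for arrays $h=(h^y_b)$ of self-adjoint elements
$$q(h)=\inf\Big\{t\in\mathbb R:\ \text{there are }Z_y\in C\text{ with }Z_y\ge h^y_b\text{ for all }y,b\text{ and }\sum_yZ_y\le t1\Big\}.$$
This function is finite and sublinear, and $q(G)=v_g(A)$. By Hahn–Banach there is a real linear functional
$$f(h)=\sum_{y,b}f^y_b(h^y_b)\qquad\text{with}\qquad f\le q,\quad f(G)=q(G).$$
Since $q(h)\le0$ when all $h^y_b\le0$, each $f^y_b$ is positive. Extend it complex-linearly to $C$.

Put $f^y=\sum_bf^y_b$. If $z_1,\dots,z_k$ are self-adjoint with sum $t1$, the array $h^y_b=z_y$ satisfies $q(\pm h)\le\pm t$. Therefore $\sum_yf^y(z_y)=t$. Taking two of the $z_y$ to be $z$ and $-z$, and the rest zero, shows that all $f^y$ are the same functional $\rho$. Taking one $z_y$ to be $1$, and the rest zero, shows that $\rho$ is a state.

Let $(\pi,\xi)$ be the GNS representation of $\rho$. Since $0\le f^y_b\le\rho$, the Radon–Nikodym lemma for positive functionals [M, Theorem 5.1.2] gives positive operators $B^y_b\in D:=\pi(C)'$ with
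$$f^y_b(c)=\langle\pi(c)B^y_b\xi,\xi\rangle\qquad(c\in C).$$
As $\sum_bf^y_b=\rho$ and $\xi$ is cyclic, $\sum_bB^y_b=1$. Thus $B$ is a measurement in $D$, and
$$\|g(A,B)\|_{\max}\ge\sum_{y,b}\langle\pi(G^y_b)B^y_b\xi,\xi\rangle=f(G)=v_g(A).\qquad∎$$

Lemmas 3 and 4 together give the characterization.

**Theorem 5.** $C$ has the TP if and only if $v_g(A)\le\omega(g)$ for every game $g$ and every measurement $A$ in $C$. Equivalently, for all such $g,A$ and every $r>\omega(g)$, the inequalities
$$Z_y\ge\sum_{x,a}g^{xy}_{ab}A^x_a\quad(\text{all }y,b),\qquad\sum_yZ_y\le r1 \tag{4}$$
have a solution $Z_1,\dots,Z_k$ in $C$.

Every solution of (4) satisfies $0\le Z_y\le r1$.

**Corollary 6.** The TP is closed under arbitrary direct products.

*Proof.* Solve (4) in each coordinate with the same $r$. The solutions are uniformly bounded, so they form a solution in the product. ∎

## 4. Proof of Theorem 1

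### (a) QWEP implies the TP

Let $C$ be a quotient of $W\subseteq B(\mathcal H)$, and let $\Phi:B(\mathcal H)\to W^{**}$ witness the WEP. (Unitization preserves the WEP, so taking $W$ unital loses nothing.) Fix a game $g$, a number $r>\omega(g)$, and measurements $A$ in $C$ and $B$ in some $D$. Lift $A$ to a measurement $\tilde A$ in $W$ by Lemma 2.

Matrix algebras have the TP, since $M_d\otimes_{\min}D=M_d\otimes_{\max}D$. So for each nonzero finite-rank projection $P$, the inequalities (4) for the measurement $P\tilde AP$ have a solution in $PB(\mathcal H)P$. These solutions are bounded by $r$. A weak operator cluster point as $P\uparrow1$ is a solution $(Z_y)$ in $B(\mathcal H)$ of (4) for $\tilde A$.

Represent $C\otimes_{\max}D$ faithfully on $\mathcal K$. The representation $W\to C\to B(\mathcal K)$ extends normally to $W^{**}$, with range commuting with $1\otimes D$. Let $\Psi$ be this extension composed with $\Phi$. Then $\Psi$ is unital and positive, and $\Psi(\tilde A^x_a)=A^x_a\otimes1$. Hence $\Psi(Z_y)\ge G^y_b\otimes1$, and as in (3),
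$$g(A,B)\le\sum_{y,b}\Psi(Z_y)(1\otimes B^y_b)=\sum_y\Psi(Z_y)\le r1 .$$
Letting $r\downarrow\omega(g)$ proves (2). ∎

### (b) The axioms

By scaling, it suffices in Theorem 5 to use games with $\sum g^{xy}_{ab}\le1$. All variables $c,z,w$ below range over the unit ball. Put $A^x_a=(c^x_a)^*c^x_a$, form $G^y_b$ as before, and define the quantifier-free formulas
$$m(c)=\max_x\Big\|\sum_aA^x_a\Big\|,\qquad
F_g(c,z,w)=\Big\|\sum_yz_y\Big\|+\sum_{y,b}\big\|z_y-G^y_b-(w^y_b)^*w^y_b\big\| .$$

We claim that $\inf_{z,w}F_g=v_g(A)$. Given $z,w$, the elements
$$Z_y=\operatorname{Re}z_y+\sum_b\big\|z_y-G^y_b-(w^y_b)^*w^y_b\big\|\,1$$
satisfy $Z_y\ge G^y_b$ and $\|\sum_yZ_y\|\le F_g$. Conversely, the choice $Z_y=\sum_bG^y_b$ shows that the infimum defining $v_g(A)$ may be restricted to $\|\sum_yZ_y\|\le1$. For such $Z$, the contractions $z_y=Z_y$ and $w^y_b=(Z_y-G^y_b)^{1/2}$ give $F_g=\|\sum_yZ_y\|$. This proves the claim.

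The function $v_g$ is monotone and positively homogeneous. If $m(c)>0$, then $A/m(c)$ is dominated by a measurement. Also, every measurement arises from some $c$ with $m(c)=1$. By Theorem 5, the TP therefore says exactly that $v_g(A)\le\omega(g)\,m(c)$ for all $g$ and $c$. So it is axiomatized by
$$\sup_c\ \inf_{z,w}\ \max\{0,\ F_g(c,z,w)-r\,m(c)\}=0, \tag{5}$$
where $g$ ranges over games with coefficient sum at most $1$, and $r$ over rationals greater than $\omega(g)$.

For the STP, use the standard polynomials
$$S_N(c)=\sum_{\sigma\in\mathrm{Sym}(N)}\operatorname{sgn}(\sigma)\,c_{\sigma(1)}\cdots c_{\sigma(N)},$$
and add the axioms $\sup_c\|S_N(c)\|\ge1$ for all $N$ (compare [F, §2.5]). These express non-subhomogeneity. If all irreducible representations have dimension at most $d$, then $S_N$ vanishes for $N>d^2$, being alternating and multilinear. If some irreducible representation has dimension greater than $N$, then matrix units on its space satisfy
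$$S_N(e_{12},e_{23},\dots,e_{N,N+1})=e_{1,N+1},$$
and Kaplansky's density theorem gives the $N$th axiom. ∎

### (c) No effective axioms

We use the same two external theorems as [GH].

- **$\mathrm{MIP}^*=\mathrm{RE}$** [JNVWY]. From a Turing machine $M$ one can compute a game $g_M$ such that $\omega(g_M)=1$ if $M$ halts, and $\omega(g_M)\le1/2$ otherwise. (The coefficients are the question probabilities times the decision predicate.)
- **Completeness for continuous logic** [BP]. A theory has no model if and only if a contradiction has a finite formal proof from it. Thus, given a program listing axioms in a computable language, a proof search halts exactly when they have no model.

Suppose that $T$ is a computably enumerable theory whose models are Tsirelson pairs $(C,D)$, at least one of them strong. Add to the language a third algebra $E$, maps $i:C\to E$ and $j:D\to E$, and constants $c^x_a$ and $d^y_b$ in the unit balls of $C$ and $D$. Write $A^x_a=(c^x_a)^*c^x_a$ and $B^y_b=(d^y_b)^*d^y_b$.

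For a game $g$, let $T_g$ consist of $T$ and the following axioms:

1. $E$ is a C\*-algebra, and $i,j$ are unital \*-homomorphisms with commuting ranges.
2. $\sum_aA^x_a=1$ and $\sum_bB^y_b=1$ for all $x,y$.
3. $\big\|\sum g^{xy}_{ab}\,i(A^x_a)j(B^y_b)\big\|\ge3/4$.

These axioms can be listed effectively from $g$.

If $\omega(g)=1$, the strong pair has measurements with $\|g(A,B)\|_{\min}\ge3/4$. It gives a model of $T_g$ with $E=C\otimes_{\min}D$.

If $\omega(g)\le1/2$, then $T_g$ has no model. Indeed, $i$ and $j$ would induce a \*-homomorphism $C\otimes_{\max}D\to E$, so (2) would bound the norm in the third axiom by $1/2$.

A search for a contradiction from $T_{g_M}$ therefore halts exactly when $M$ does not halt. This is impossible, since the set of non-halting machines is not computably enumerable.

Finally, suppose an effectively axiomatizable theory of single algebras has only TP models and an STP model $C$. Impose it on both members of a pair. All models are then Tsirelson pairs, and $(C,C)$ is strong by Lemma 3. This contradicts what we just proved. ∎

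**Remark.** An undecidability theorem for game values is unavoidable in (c). If the relation $r>\omega(g)$ were computably enumerable, then (5) would be an effective axiomatization of the TP. So any proof of (c) also proves that the quantum value is uncomputable. A single counterexample to Tsirelson's problem, such as the explicit one in [GYZ], gives the special case of (c) in which $T$ is the theory of all pairs.
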